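\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Can any SLE describe negative-weight percolation paths with a free end?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the path of the negative-weight percolation (NWP) model on the square lattice, with one end pinned and the other optimized over a boundary arc.
Simulations at the critical point have suggested that NWP paths are not Schramm-Loewner evolutions (SLE), because two estimates of the diffusion constant $\kappa$ disagree.
Here we prove that the passage probabilities of the path violate the predictions of dipolar SLE for every $\kappa$ and every disorder strength, including the critical one.
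For $\kappa\neq2$ some of them differ from the prediction by a factor that grows as a power of the system size.
For $\kappa=2$ either this factor is unbounded or the endpoint law depends on the lattice-scale shape of the boundary.
The proof covers every conformally invariant endpoint law with a power-law tail, and also the model without loops.
We further show that even ordinary convergence of the endpoint law is impossible unless the energy cost of a long path diverges.
By contrast, with both ends pinned, the honeycomb model at full disorder converges to SLE with $\kappa=6$.
\end{abstract}

\maketitle

\section{Introduction}

Paths that minimize a random energy occur throughout the physics of disordered systems, for instance as polymers in random media \cite{kardar} and as domain walls at zero temperature.
Many of them are fractal.
In two dimensions one may therefore ask whether they are described by Schramm-Loewner evolution (SLE) \cite{schramm2000}, like the interfaces of pure critical systems.
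The evidence, for spin glasses \cite{amoruso,bernard} and the disordered solid-on-solid model \cite{schwarz} among others, is mostly numerical; see Ref.~\cite{caracciolo} for a recent discussion.
A rigorous negative answer is known for the geodesics of Liouville quantum gravity \cite{miller}, where the disorder has long-range correlations.

This article concerns \emph{negative-weight percolation} (NWP) \cite{melchert2008}.
The edges of a lattice carry independent weights of either sign, and the ground state is the family of one path and any number of loops, all disjoint, with least total weight.
A parameter $\rho$ sets the strength of the disorder.
Simulations show a geometric transition at $\rho_c\approx0.34$, with exponents close to those of the zero-temperature transition of the random-bond Ising model \cite{melchert2008}.
At $\rho=1$ the loops are dense and their measured dimension is close to $7/4$ \cite{melchert2011}.

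Norrenbrock, Melchert and Hartmann \cite{norrenbrock} tested the critical path against SLE.
In their main setup it starts at a fixed boundary site and chooses its endpoint optimally on another part of the boundary.
They found $\kappa=2.26(2)$ from the fractal dimension and $\kappa=3.34(8)$ from Schramm's left passage formula \cite{schramm2001}, and concluded that SLE does not apply.
They named two possible causes, the loops and the global nature of the optimization, without deciding between them.
Earlier, Bernard, Le Doussal and Middleton \cite{bernard} had seen a similar mismatch for spin-glass domain walls with one pinned end.

Here we prove an incompatibility with SLE that needs neither an estimate of $\kappa$ nor the value of $\rho_c$.
A curve from a boundary point to a boundary arc that is conformally invariant, Markovian and left-right symmetric is a \emph{dipolar} SLE \cite{bauer}.
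Its endpoint has an explicit law, which was among the tests used in Ref.~\cite{bernard}.
We derive an inequality for the endpoint of the NWP path and show that this law violates it.
The argument rules out conformal invariance of the endpoint itself, whether or not a Markov property holds.

The inequality is obtained by counting the record values of the energy along the boundary.
Relating records to the size of an extremum is an idea from persistence theory \cite{molchan,aurzada}, and local modification of weights is a standard tool in first-passage percolation \cite{berg}.
Unlike in persistence theory, we use no stationarity.

Section~\ref{sec:model} defines the model and two local operations on ground states.
Section~\ref{sec:results} states the SLE prediction and proves the results.
Section~\ref{sec:concl} discusses the cause of the failure and what remains open.

\section{Model and Algorithm\label{sec:model}}

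Let $G_L$ be the square lattice on $\{-2L,\dots,2L\}\times\{0,\dots,L\}$ with free boundaries.
Sites of the bottom row are denoted by their abscissae.
The edge weights $\omega_e$ are independent with law
\begin{equation}
\nu(d\omega)=(1-\rho)\,\delta_1(d\omega)+\rho\,g(\omega)\,d\omega,\qquad 0<\rho\le1,
\end{equation}
where $g$ is the standard normal density.

A \emph{configuration with endpoint} $b\ge1$ is a set of edges with degree one at the sites $0$ and $b$, and degree zero or two elsewhere.
It consists of a path from $0$ to $b$ and disjoint loops.
Let $E(b)$ be the least total weight of such a set, and let $E(0)$ be the least weight of a set of loops without a path.
In the \emph{loop-free} variant, $E(b)$ is the minimum over self-avoiding paths alone.
Unless stated otherwise, everything below holds for both variants.

For integers $0\le u<v\le L$ put
\begin{equation}
m(u,v)=\min_{u<b\le v}E(b).
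\end{equation}
The endpoint for the \emph{target} $(u,v]$ is the site that attains this minimum, with ties broken by an arbitrary fixed ordering of the sites.
This is the construction of Ref.~\cite{norrenbrock}, with the free end restricted to an arc of the bottom row.
Our observable is the passage probability
\begin{equation}
p(u,x,v)=\PP\bigl[\text{the endpoint for }(u,v]\text{ exceeds }x\bigr],
\end{equation}
defined for $1\le u<x<v\le L$.

We first show that the endpoint can be moved at a local cost, however densely the lattice is filled.
Let $W[b,b']$ be the sum of $|\omega_e|$ over the edges in $[b,b']\times\{0,1\}$.
There are at most $4(b'-b)$ of them.

\begin{lemma}\label{lem:move}
For $b\ge1$ and $b+4\le b'\le L$,
\begin{align}
m(b'-4,b')&\le E(b)+W[b,b'],\label{eq:right}\\
m(b-1,b+3)&\le E(b')+W[b,b'].\label{eq:left}
\end{align}
In the model with loops, also $E(0)\le E(b')+W[0,b']$.
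\end{lemma}

\pf
Take an optimal configuration with endpoint $b$.
Let $Q$ be the trapezoid formed by the sites $(x,0)$ with $b\le x\le b'$ and $(x,1)$ with $b<x<b'$.
We rewire the configuration inside $Q$ as follows.

(1) Delete all edges with both ends in $Q$.
The remaining edges meet each column of $Q$ at most in its top site.
Two of them can meet a site of $Q$ only at a bottom corner or at an end of the upper row.
Call a site of $Q$ a \emph{terminal} if exactly one edge remains there.
The origin is the only site of odd degree outside $Q$, so the number $n$ of terminals is odd.
Label them by their columns $z_1<\dots<z_n$.

(2) Bring $z_1$ down to the bottom row, if it is not there already.
Call the resulting loose end the \emph{head}.

(3) Treat the pairs $(z_{2j},z_{2j+1})$ from left to right by one of two moves.
In move A the head advances along the bottom row and is joined to $z_{2j}$; then $z_{2j+1}$ is brought down and becomes the head.
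In move B the two terminals are joined along the upper row, and the head advances beneath them to column $z_{2j+1}$.
Move A closes a loop only if the head and $z_{2j}$ are the ends of one path.
Move B does so only if $z_{2j}$ and $z_{2j+1}$ are.
These cases exclude each other, and we choose a move that closes no loop.

(4) Apart from $z_1$, only $z_n$ can lie in the bottom row, namely if $z_n=b'$.
Move A is unaffected by this.
For move B put $y=\max(z_{n-1},b'-2)$.
Join $z_{n-1}$ to $z_n$ along the upper row to column $y$, then down, then along the bottom row, and stop the head at column $y-1$.
If instead $z_n<b'$, finish by advancing the head to $b'-1$.

Every new edge joins terminals or sites that were left empty by step (1), and no degree exceeds two.
At the end only the origin and the head have odd degree, the head lies in $[b'-3,b']$, and no loop has been created.
Only edges of $Q$ were changed, which proves Eq.~(\ref{eq:right}).
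The mirror image of the procedure proves Eq.~(\ref{eq:left}).

For the last claim, start from an optimal configuration with endpoint $b'$ and use the trapezoid with corners $0$ and $b'$.
Now the number of terminals is even.
Bring them all down and join them in consecutive pairs along the bottom row.
The result is a set of disjoint loops.
\qed

The second operation changes the weights.
It shows that a group of sites which nearly wins also wins by a margin, with comparable probability.

\begin{lemma}\label{lem:margin}
There is $K=K(\rho)\ge1$ such that the following holds.
Let $1\le u<x<v\le L$, $Y=m(u,x)-m(x,v)$, $\ell\ge2$ and $t=1/\ell$.
Then
\begin{equation}
\PP[Y\ge-t]\le K\,\PP[Y\ge t]+3v\,e^{-\ell^2/2}.
\end{equation}
\end{lemma}

\pf
Except with probability $3ve^{-\ell^2/2}$, all edges incident to $(x,v]$ have $|\omega|\le\ell$.
Split the remaining part of $\{Y\ge-t\}$ into events $A_{b,e}$.
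Here $b$ is the endpoint for $(x,v]$, and $e$ is the last edge of the path in an optimal configuration selected by a fixed rule.

On $A_{b,e}$ we lower $\omega_e$ and raise the weights of the other two edges at $b$.
A weight different from $1$ is shifted by $2t$.
A weight equal to $1$ is replaced by an independent uniform variable on $[-1,0]$ if it is to be lowered, and on $[2,3]$ if it is to be raised.
Each weight thus moves by at least $2t$.
For $|\omega|\le\ell$ we have $g(\omega)\le e^3g(\omega\pm2t)$.
Hence either operation maps the restriction of $\nu$ to $[-\ell,\ell]$ to a measure bounded by $K_0\nu$, where $K_0=e^3+1/(\rho g(3))$.

Let $d\ge2t$ be the amount by which $\omega_e$ was lowered.
Then $E(b)$ falls by at least $d$.
A configuration with another endpoint has degree zero or two at $b$.
If it uses $e$, it also uses a raised edge, so in any case its weight falls by at most $d-2t$.
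The modified weights therefore lie in
\[
B_b=\{E(b)\le E(b')-t\text{ for all }b'\in(u,v],\ b'\ne b\},
\]
and $\PP[A_{b,e}]\le K_0^3\,\PP[B_b]$.
The events $B_b$ are disjoint and contained in $\{Y\ge t\}$.
Summing over $b$ and the three choices of $e$ gives the claim with $K=3K_0^3$.
\qed

Note that $\PP[Y>0]\le p(u,x,v)\le\PP[Y\ge0]$.

\section{Results\label{sec:results}}

\emph{The prediction.}
Let $\psi$ map the rectangle $(-2,2)\times(0,1)$ conformally onto the upper half plane, with $\psi(0)=\infty$.
The only conformal invariant of the four marked points $0,u,x,v$ is the cross ratio
\begin{equation}
\lambda(u,x,v)=\frac{\psi(v/L)-\psi(x/L)}{\psi(v/L)-\psi(u/L)}.
\end{equation}
Conformal invariance thus predicts $p\simeq f(\lambda)$ for some function $f$.

Consider dipolar SLE in the strip of width $\pi$, started at the origin.
For every $\kappa>0$ it ends at $y+i\pi$ with density proportional to $\cosh(y/2)^{-4/\kappa}$ \cite{bauer}.
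The substitution $\xi=e^y/(1+e^y)$ gives
\begin{equation}
f_\kappa(\lambda)=\frac{\Gamma(4/\kappa)}{\Gamma(2/\kappa)^2}\int_0^\lambda[\xi(1-\xi)]^{2/\kappa-1}\,d\xi .
\label{eq:sle}
\end{equation}
We allow any $f$ with
\begin{equation}
f(\lambda)\asymp\lambda^\alpha\quad(0<\lambda\le1)
\label{eq:tail}
\end{equation}
for some $\alpha>0$.
For SLE, $\alpha=2/\kappa$.
The symbol $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants.
Such constants, also written $c$ and $C$, depend only on $\rho$ and $f$.

By Schwarz reflection, $\psi$ is meromorphic near $(-2,2)$, with a simple pole at $0$ and no critical point.
Hence $\psi'(z)\asymp z^{-2}$ on $(0,1]$, and
\begin{equation}
\lambda(u,x,v)\asymp\frac{u\,(v-x)}{x\,(v-u)}.
\label{eq:lambda}
\end{equation}

A continuum prediction can only be expected to hold when the marked points are many lattice spacings apart.
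We therefore define the discrepancy at resolution $w$ as
\begin{equation}
D_L(w)=\max\ \max\Bigl\{\frac{p(u,x,v)}{f(\lambda)},\frac{f(\lambda)}{p(u,x,v)}\Bigr\},
\end{equation}
where the outer maximum runs over all triples whose gaps $u$, $x-u$ and $v-x$ are at least $w$.

To describe the same rectangle by a second lattice, we may attach \emph{teeth}.
These are pendant sites $(b,-1)$ at every second site $b$ of a segment of the target arc.
They have independent weights with law $\nu$ and belong to the target.

\begin{theorem}\label{thm:main}
Let $0<\rho\le1$ and let $f$ satisfy Eq.~(\ref{eq:tail}).
With or without loops, the following holds for all large $L$ and all integers $1\le w\le L/16$.

(i) If $\alpha<1$, then
\begin{equation}
D_L(w)\ge c\left(\frac{L^{1-\alpha}}{w^{2-\alpha}\ln^2L}\right)^{\alpha/(2+2\alpha)}.
\label{eq:main}
\end{equation}

(ii) If $\alpha>1$, then $D_L(w)\ge c\,(L/w)^{(\alpha-1)/2}$.

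(iii) If $\alpha=1$ and $D_L(w)\le D_0$, there is a triple with gaps of order $L$ for which attaching teeth lowers $p$ by at least $\varepsilon$.
Here $\varepsilon>0$ depends only on $\rho,f,w,D_0$.
\end{theorem}

In particular, there is no $\kappa$ for which $p/f_\kappa\to1$ as the gaps tend to infinity, on the rectangles with and without teeth.
Such convergence would keep $D_L(w)$ bounded for some fixed $w$, and would give both lattices the same limit.

For $\kappa\ne2$ even the exponents are wrong, already on the plain rectangle.
If $\kappa>2$, $w=\lceil L^\beta\rceil$ and $0\le\beta<(\kappa-2)/(2\kappa-2)$, then $D_L(w)\ge L^{\delta-o(1)}$ with
\begin{equation}
\delta=\frac{\kappa-2-2\beta(\kappa-1)}{\kappa(\kappa+2)}>0 .
\end{equation}
This covers both values of $\kappa$ measured in Ref.~\cite{norrenbrock}.

\medskip
\emph{The record inequality.}
The main step is the following bound, which involves only lattice probabilities.

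\begin{lemma}\label{lem:record}
Let $L\ge8$, $1\le r<s$ and $s+4\le v_0<v_1<\dots<v_N\le L$.
Then
\begin{align}
&\sum_{k=1}^N\bigl[K^{-1}p(s,v_{k-1},v_k)-p(r,v_{k-1},v_k)\bigr]\nonumber\\
&\qquad\le8s\ln^2\!L\;p(s,v_0,v_N)+6L^2e^{-(\ln L)^2/2}.
\label{eq:record}
\end{align}
\end{lemma}

\pf
Put $\ell=\ln L$, $t=1/\ell$ and $m_k=m(v_{k-1},v_k)$.
Let $R_k$ be the event $m_k\le m(s,v_{k-1})-t$, on which the $k$th interval sets a record by the margin $t$.
By Lemma~\ref{lem:margin},
\[
\PP[R_k]\ge K^{-1}p(s,v_{k-1},v_k)-3Le^{-\ell^2/2}.
\]
Let $S_k$ be the event that the endpoint for the longer target $(r,v_k]$ exceeds $v_{k-1}$, so that $\PP[S_k]=p(r,v_{k-1},v_k)$.
Let $Z$ be the number of $k$ for which $R_k$ occurs and $S_k$ does not.
Then $\mathbb E Z\ge\sum_k(\PP[R_k]-\PP[S_k])$.

Suppose that $k$ is counted by $Z$.
The endpoint for $(r,v_k]$ then lies in $(r,v_{k-1}]$ and has energy at most $m_k<m(s,v_{k-1})$.
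It must therefore lie in $(r,s]$, and so
\[
m(r,s)\le m_k\le m(s,v_0)-t .
\]
If $j<k$ are both counted, then $m_k\le m_j-t$.
Hence, whenever $Z>0$,
\[
tZ\le m(s,v_0)-m(r,s).
\]

Apply Eq.~(\ref{eq:right}) with $b$ the endpoint for $(r,s]$ and $b'=s+4$.
It bounds the right-hand side by $W[b,s+4]$, a sum over at most $8s$ edges.
Except with probability $3Le^{-\ell^2/2}$, all weights in $[1,L]\times\{0,1\}$ are at most $\ell$ in modulus, and then $Z\le8s\ell^2$.
Moreover $Z\le L$ always, and $Z>0$ forces the endpoint for $(s,v_N]$ to exceed $v_0$.
Thus
\[
\mathbb E Z\le8s\ell^2\,p(s,v_0,v_N)+3L^2e^{-\ell^2/2}.
\]
Combining the two bounds on $\mathbb EZ$ proves the lemma.
\qed

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Write $D=D_L(w)$, which we may assume finite.
Put
\[
v_0=\lfloor L/2\rfloor,\quad N=\lfloor L/(2w)\rfloor,\quad v_k=v_0+kw .
\]
Then $N\ge L/(4w)$ and $v_N\le L$.
For $w\le u\le L/4$, all triples below have gaps at least $w$, and Eqs.~(\ref{eq:tail}) and (\ref{eq:lambda}) give
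\begin{align}
f(\lambda(u,v_{k-1},v_k))&\asymp(uw/L^2)^\alpha,\label{eq:small}\\
f(\lambda(u,v_0,v_N))&\asymp(u/L)^\alpha.\label{eq:large}
\end{align}

(i) Take $r=w$ and $s=\lceil AD^{2/\alpha}w\rceil$ with a constant $A\ge2$.
If $s>L/4$, then $D\ge c(L/w)^{\alpha/2}$, which implies Eq.~(\ref{eq:main}).
Otherwise, by Eq.~(\ref{eq:small}), each term on the left of Eq.~(\ref{eq:record}) is at least
\[
\bigl(cD^{-1}s^\alpha-CDw^\alpha\bigr)(w/L^2)^\alpha .
\]
We choose $A$ so large that the second term in the bracket is at most half the first.
Together with Eq.~(\ref{eq:large}), Lemma~\ref{lem:record} yields
\[
\frac Lw\,D^{-1}\Bigl(\frac{sw}{L^2}\Bigr)^{\alpha}\le Cs\ln^2\!L\;D\Bigl(\frac sL\Bigr)^{\alpha}.
\]
The error term has been absorbed, since it is below $1/L$ for large $L$.
It follows that
\[
(L/w)^{1-\alpha}\le CD^2s\ln^2\!L\le C'D^{2+2/\alpha}\,w\ln^2\!L,
\]
which is Eq.~(\ref{eq:main}).

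(ii) Take $s=\lfloor L/4\rfloor$.
If the endpoint for $(s,v_N]$ lies in $(v_{k-1},v_k]$, it is also the endpoint for $(s,v_k]$.
Hence
\[
p(s,v_0,v_N)\le\sum_kp(s,v_{k-1},v_k).
\]
Equations (\ref{eq:small}) and (\ref{eq:large}) turn this into $c/D\le CD(w/L)^{\alpha-1}$.

(iii) Again take $s=\lfloor L/4\rfloor$.
We first show that the energy gained beyond $v_0$ is of order one.
This gain is
\[
X=m(s,v_0)-m(s,v_N)=\sum_kX_k,
\]
where $X_k=m(s,v_{k-1})-m(s,v_k)\ge0$.
By Eq.~(\ref{eq:left}), $X_k\le W[v_{k-1}-3,v_k]$, a sum over at most $n=4(w+3)$ edges.

If $X_k>y\ge2n$, one of these edges has $|\omega|>y/n\ge2$.
Move its weight by one towards zero.
All energies change by at most one and in the same direction, so $X_k$ stays positive.
The map is injective on $|\omega|>2$, and $g(\omega)=e^{1/2-|\omega|}g(|\omega|-1)$.
Therefore
\[
\PP[X_k>y]\le n\,e^{1/2-y/n}\,\PP[X_k>0].
\]
Integrating over $y$ gives $\mathbb EX_k\le3n^2p(s,v_{k-1},v_k)$.
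By Eq.~(\ref{eq:small}) with $\alpha=1$, we obtain $\mathbb EX\le Cn^2D_0$.

On the other hand $p(s,v_0,v_N)\ge p_0:=c/D_0$.
By Markov's inequality there is $y_0$, independent of $L$, such that with probability at least $p_0/2$ the endpoint for $(s,v_N]$ exceeds $v_0$ and $X\le y_0$.
For one of the two parities, the probability that in addition the endpoint $b$ for $(s,v_0]$ has this parity is at least $p_0/4$.
Attach teeth to all sites of this parity in $(s,v_0]$.

A tooth can only be used as the last edge of the path.
The old energies are thus unchanged, and the tip of the tooth at $b$ has energy $E(b)+\omega'$, where $\omega'$ is independent of the old weights.
On the above event, the endpoint moves to a tooth whenever $\omega'<-y_0$.
Conversely, the teeth can never move the endpoint beyond $v_0$.
Hence $p(s,v_0,v_N)$ falls by at least $\varepsilon=p_0\,\nu((-\infty,-y_0))/4>0$.
\qed

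\emph{Ordinary convergence.}
Part (i) of Theorem~\ref{thm:main} concerns the relative accuracy of small probabilities.
One may ask for less, namely only that for every integer $M\ge2$
\begin{equation}
\lim_{r\to\infty}\ \sup_{L\ge2Mr}\bigl|p(r,Mr,L)-f(\lambda(r,Mr,L))\bigr|=0 .
\label{eq:weak}
\end{equation}
With mesh $1/r$, the marked points are $0$, $1$, $M$ and $L/r$, and along subsequences the domain tends to a rectangle or to the half plane.
Equation (\ref{eq:weak}) is thus what convergence in law of the endpoint asserts in these domains.
It makes no demand on rare events.

We compare it with the energy needed to insert a long path into the ground state of loops,
\begin{equation}
\Delta_L=m(\lfloor L/2\rfloor,L)-E(0).
\end{equation}

\begin{theorem}\label{thm:weak}
Consider the model with loops.
If Eq.~(\ref{eq:weak}) holds for some $f$ with $f(0+)=0$, then $\Delta_L\to+\infty$ in probability.
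In particular, at any $\rho$ with $\limsup_L\PP[\Delta_L<0]>0$, Eq.~(\ref{eq:weak}) fails for every $f_\kappa$.
\end{theorem}

\pf
Fix $\eta>0$.
By Eq.~(\ref{eq:lambda}), $\lambda(r,Mr,L)\le C/M$.
We can therefore choose $M$ and $r_0\ge8$ such that $p(r,Mr,L)\le\eta$ whenever $r\ge r_0$ and $L\ge2Mr$.
We also require $3ve^{-(\ln v)^2/2}\le\eta$ for $v\ge r_0$.
Put
\[
r_j=M^jr_0,\quad \mu_j=m(r_j,L),\quad t_j=1/\ln r_{j+2},
\]
and let $n$ be the largest integer with $2r_{n+1}\le L$.
The $\mu_j$ are nondecreasing.

Let $j<n$.
Except with probability $\eta$, we have $\mu_{j+1}=m(r_{j+1},r_{j+2})$.
In that case $\mu_{j+1}-\mu_j\le t_j$ implies $Y\ge-t_j$, where $Y$ is the variable of Lemma~\ref{lem:margin} for the triple $(r_j,r_{j+1},r_{j+2})$.
Since $\PP[Y\ge t_j]\le p(r_j,r_{j+1},L)\le\eta$, that lemma gives
\[
\PP[\mu_{j+1}-\mu_j\le t_j]\le(K+2)\eta .
\]
Apply Markov's inequality to the sum of those $t_j$ for which this event occurs.
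It shows that $\mu_n-\mu_0\ge\frac12\sum_{j<n}t_j$, except with probability $2(K+2)\eta$.

Except with probability $\eta$ we also have $\mu_0=m(r_0,r_1)$, and then $\mu_0\ge E(0)-W[0,r_1]$ by Lemma~\ref{lem:move}.
Finally, $m(\lfloor L/2\rfloor,L)\ge\mu_n$.
With probability at least $1-(2K+5)\eta$, therefore,
\[
\Delta_L\ge\tfrac12\sum_{j<n}t_j-W[0,r_1].
\]
The law of $W[0,r_1]$ does not depend on $L$, and the sum diverges as $L\to\infty$.
Since $\eta$ was arbitrary, the theorem follows.
\qed

The condition $\limsup_L\PP[\Delta_L<0]>0$ says that a long path is profitable with nonvanishing probability.
It is expected to hold at $\rho_c$.
At the corresponding transition of the random-bond Ising model, domain-wall energies are found to scale as $L^{\theta_c}$ with $\theta_c\approx0.15$, and are expected to take either sign \cite{pandey}.
We have not proved this condition at $\rho_c$.
Theorem~\ref{thm:main} does not use it.

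\medskip
\emph{Two pinned ends.}
A last observation shows that the free end matters.
It is an application of the gauge symmetry of spin glasses \cite{toulouse}.

\begin{proposition}\label{prop:six}
Consider NWP with loops at $\rho=1$ on a simply connected union of hexagons of the honeycomb lattice.
Pin the path at two boundary sites of degree two.
Then it has exactly the law of the exploration path of critical site percolation on the triangular lattice.
\end{proposition}

\pf
All degrees are at most three, so the configurations are precisely the edge sets with odd degree at the two pinned sites and even degree elsewhere.
Let $\mathcal Z$ be an edge set with all degrees even, and let $\omega^{\mathcal Z}$ be obtained by reversing the signs of the weights on $\mathcal Z$.
Then $\omega^{\mathcal Z}$ has the same law as $\omega$, and for every configuration $\mathcal C$,
\[
\omega^{\mathcal Z}(\mathcal C\triangle\mathcal Z)=\omega(\mathcal C)-\omega(\mathcal Z).
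\]
The ground state is almost surely unique, and by this identity its law is invariant under $\mathcal C\mapsto\mathcal C\triangle\mathcal Z$.
Any two configurations differ by such a $\mathcal Z$, so the law is uniform.

Color the exterior hexagons along one boundary arc black and those along the other white.
Taking interfaces is a bijection from the colorings of the interior hexagons to the configurations.
The interior colors are therefore independent and fair, and the path is the interface between the pinned sites.
\qed

In Jordan domains this exploration path converges to chordal SLE with $\kappa=6$ \cite{smirnov,camia}.
This agrees with the dimension $1.75(2)$ measured for the honeycomb loops at $\rho=1$ \cite{melchert2011}.

\section{Conclusions\label{sec:concl}}

We have proved that the NWP path with a free end violates the passage probabilities of dipolar SLE for every $\kappa$ and every $\rho\in(0,1]$.
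For this ensemble, the numerical conclusion of Ref.~\cite{norrenbrock} is thereby established by a different test.
It is also extended from the critical point to all disorder strengths, and from SLE to all conformally invariant endpoint laws with a power-law tail.

Neither of the two causes proposed in Ref.~\cite{norrenbrock} is the explanation on its own.
Theorem~\ref{thm:main} holds without loops, a case that is out of reach of matching algorithms.
Proposition~\ref{prop:six} shows that a global optimum can be exactly an SLE interface.

For $\kappa>2$ the proof points to a conflict between two scales.
SLE predicts that a path which reaches distance $L$ has about $(L/w)^{1-2/\kappa}$ record intervals behind it, so that it wins by a large energy margin.
It also predicts that the chance of this event changes by a finite factor when the near end of the target is moved by a distance of order $s\ll L$.
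Such a move changes the energy by at most $O(s\ln L)$, which is too little to overturn the margin.

The results have two limitations.
First, the unconditional statement for $\kappa>2$ concerns the power laws that SLE predicts for lattice probabilities, as does the usual test through the path length.
At $\rho_c$, mere convergence in law is excluded only under the energy condition of Theorem~\ref{thm:weak}.
Second, the critical path with both ends pinned is not covered.
By Proposition~\ref{prop:six}, a proof for that case must use more than the general properties of ground states employed here.

\end{document}
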